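\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\err}{\mathfrak e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-convergence of the vanishing viscosity method]{Non-convergence of the Vanishing Viscosity Method for the Hyperbolic Keller-Segel Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit of the Keller-Segel model with volume filling, which is the zero temperature limit of a nonlocal Cahn-Hilliard equation with degenerate mobility. Perthame and Dalibard proved that subsequences converge to entropy solutions of the hyperbolic Keller-Segel model, and asked whether the whole family converges. We show that it need not. We construct one initial datum on the disc, independent of the viscosity, whose solutions converge to a stationary state along one sequence of viscosities and stay away from it along another. Convergence fails even weakly, and at arbitrarily small times.
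\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Keller-Segel model with volume filling} (\cite{HP}, \cite{DS}) describes cells that follow a chemical signal which they produce, and that cannot enter a crowded region. Let $u\in[0,1]$ be their density in a domain $\Omega$, let $S$ be the signal, and let $f(u)=u(1-u)$. The model is
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t+\dv\big(f(u)\nabla S\big)=\e\Delta u&\hbox{in }(0,\infty)\times\Omega,\\[4pt]
-\Delta S+S=u&\hbox{in }(0,\infty)\times\Omega,\\[4pt]
u(0)=u_0&\hbox{in }\Omega,
\end{array}\right.
\end{equation}
with homogeneous Neumann conditions. For $\e=0$ it is known as the \emph{hyperbolic Keller-Segel model}.

Problem \eqref{KS} is also a nonlocal Cahn-Hilliard equation. The kernel $G$ of $\G=(I-\Delta)^{-1}$ defines a reversible random walk $m_x=G(x,y)\,dy$, whose Laplacian is $\Delta_m=\G-I$, and \eqref{KS} reads
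\[
u_t=\dv\big(f(u)\nabla\mu\big),\qquad \mu=-\Delta_mu+\Psi_\e'(u),
\]
where
\[
\Psi_\e(u)=\e\big(u\log u+(1-u)\log(1-u)\big)+\tfrac12u(1-u).
\]
This is the equation of Giacomin and Lebowitz \cite{GL} at temperature $\e$. As $\e\to0$, the logarithmic potential becomes the double obstacle potential.

In one dimension, Dolak and Schmeiser \cite{DS} passed to the limit $\e\to0$ by means of $BV$ bounds. Chodron de Courcel \cite{C} proved uniqueness of the entropy solution for $BV$ data on the circle. In several dimensions, regular solutions and their inviscid limit are studied in \cite{BDS} and \cite{CY}. For general data, Perthame and Dalibard \cite{PD} proved that \emph{subsequences} converge strongly to entropy solutions (see \cite{BJ}, \cite{Z} for related compactness results). In their introduction they leave open whether the full family converges. As far as we know, this question has not been answered in any dimension $d\ge2$.

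We answer it in the negative. In the unit disc we construct an open set $E$ and a sequence $\e_n\to0$ such that the solutions $u^\e$ of \eqref{KS} with $u_0=\chi_E$ satisfy, for every small $t>0$,
\[
\lim_{n\ \mathrm{odd}}\|u^{\e_n}(t)-\chi_E\|_{L^1}=0,\qquad
\limsup_{n\ \mathrm{even}}\int_\Omega|x|^2u^{\e_n}(t)\,dx<\int_E|x|^2\,dx.
\]
This is Theorem~\ref{main}. It would not be enough to find a datum with several entropy solutions, because the viscosity could still select one of them. A similar lack of selection is known for linear transport by a prescribed rough field (\cite{CCS}, \cite{HT}), and we owe to those works the idea of letting the parity of a scale decide the limit. Here the equation is autonomous and unforced, and only the initial datum can be chosen.

Our argument has points in common with the approach of Maz\'on and Toledo \cite{MT} to Cahn-Hilliard equations on random walk spaces. They treat the interaction as a perturbation of an order preserving equation: it is frozen, recovered by a fixed point, and estimated in a norm of type $H^{-1}$. We also freeze the interaction, although their theorems do not apply to \eqref{KS}. With the field frozen, the sets preserved by its flow are stable. The set $E$ is obtained by a fixed point. The perturbation of the field is then estimated by the $L^2$ norm of the averaged flux, and we need the best constant in this estimate.

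The set $E$ consists of concentric rings of two alternating kinds, which shrink to the origin. A ring of the first kind carries thin elliptic regions filled with stripes. These regions amplify perturbations of the field that have one sign, and pass them on to the larger rings, but they do not react to the opposite sign. (For non-uniqueness produced by instabilities at all scales, compare \cite{V}.) A ring of the second kind has a finely corrugated boundary, which is protected from the other rings by rotational symmetry, in the spirit of \cite{EJ}. The viscosity $\e_n$ smooths out the $n$-th corrugation, and this creates a perturbation whose sign depends on the parity of $n$.

The paper is organized as follows. Section~\ref{Pre} collects the estimates for the field and for the viscous problem. Section~\ref{Frozen} deals with the equation with a frozen field. In Section~\ref{Datum} we construct $E$, and in Section~\ref{Limit} we prove the main result. Section~\ref{Cons} gives some consequences.

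\section{Preliminaries}\label{Pre}

\subsection{The interaction field}

From now on $\Omega$ is the unit disc, $B_R=\{|x|<R\}$, and $\vartheta$ is the polar angle. We write $\Gamma(x)=-\frac1{2\pi}\log|x|$ and $V[u]=\nabla\G u$. We use the classical bounds
\begin{equation}\label{green}
\begin{gathered}
|\nabla_xG(x,y)|\le C|x-y|^{-1},\qquad|\nabla_x\nabla_yG(x,y)|\le C|x-y|^{-2},\\
|\nabla_xG(x,y)-\nabla\Gamma(x-y)|\le C\quad\hbox{for }x,y\in B_{1/2}.
\end{gathered}
\end{equation}
If $|u|\le1$, then $\|V[u]\|_\infty\le C\|u\|_1^{1/2}$. Moreover $V[u]$ is log-Lipschitz and tangent to $\partial\Omega$, so it has a flow. In particular there is an absolute constant $\Lambda\ge1$ such that
\begin{equation}\label{loglip}
|V[u](x)-V[u](y)|\le\Lambda|\log\e|\,(|x-y|+\e)\qquad\hbox{for all }0<\e\le\tfrac12.
\end{equation}
We set $T_0=1/(20\Lambda)$. Note also that $|\dv V[u]|\le1$ if $0\le u\le1$.

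A function is \emph{$q$-symmetric} if it is invariant under the rotation of angle $2\pi/q$.

\begin{lemma}\label{angular}
Let $q\ge4$ and let $0\le u\le1$ be $q$-symmetric. Then $|\partial_\vartheta\G u|\le2|x|^2/q$. If $u=0$ for $a<|x|<a'$, then in that annulus
\[
|\partial_\vartheta\G u|\le q\big((|x|/a')^q+(a/|x|)^q\big).
\]
\end{lemma}

\begin{proof}
Fix $\vartheta_0$, and let $g$ be the difference of the values of $\G u$ at the angles $\vartheta_0+\vartheta$ and $\vartheta_0-\vartheta$. It vanishes on both sides of the sector $0<\vartheta<\pi/q$, and $|g-\Delta g|\le1$. The maximum principle gives
\[
|g|\le|x|^2\vartheta(\pi/q-\vartheta)\le\sin q\vartheta.
\]
In the annulus $g=\Delta g$, so there $|g|\le\big((|x|/a')^q+(a/|x|)^q\big)\sin q\vartheta$. Now divide by $\vartheta$ and let $\vartheta\to0$.
\end{proof}

Let $N\ge2000$ be an integer, to be fixed in Section~\ref{Limit}. \emph{Symmetric} will mean $N$-symmetric. Let $\bar G(x,y)$ be the average of $G(x,\cdot)$ over the $N$ rotated copies of $y$. Then $\bar G(x,y)=\bar G(y,x)$, and $\bar G$ is the kernel of $\G$ on symmetric functions.

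\begin{lemma}\label{taylor}
{\rm(i)} If $g$ is symmetric and $\Delta g=g$ in $B_R$, with $R\le1$, then
\[
|\nabla g(y)-\tfrac12g(0)y|\le C|y|^3R^{-4}\|g\|_{L^\infty(B_R)}\quad\hbox{in }B_{R/2}.
\]
{\rm(ii)} If $x,y\in B_{1/4}$ and $\min(|x|,|y|)\le\max(|x|,|y|)^3$, then
\[
\nabla_x\nabla_y\bar G(x,y)=-\frac{x\otimes y}{4\pi\max(|x|,|y|)^2}+O\big(\min(|x|,|y|)\big).
\]
\end{lemma}

\begin{proof}
By symmetry, the Taylor polynomial of $g$ of degree three is $g(0)(1+|y|^2/4)$. So (i) follows from interior estimates. For (ii) we may suppose $|y|\le|x|^3$. Apply (i) with $R=|x|/2$ to $g=\nabla_x\bar G(x,\cdot)$. By \eqref{green}, $|g|\le C/|x|$ and $g(0)=-x/(2\pi|x|^2)+O(1)$.
\end{proof}

\subsection{The viscous problem}

\begin{theorem}[\cite{PD}, Sections 3 and 4]\label{PDthm}
Let $0\le u_0\le1$. For each $\e>0$, Problem \eqref{KS} has a unique solution $u^\e\in L^2_{loc}([0,\infty);H^1(\Omega))$. It satisfies $0\le u^\e\le1$ and
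\begin{equation}\label{visc}
\|\e\nabla u^\e\|_{L^2((0,1)\times\Omega)}\le C\sqrt\e.
\end{equation}
Every sequence $\e\to0$ has a subsequence along which $u^\e$ converges, in $L^1((0,T)\times\Omega)$ for all $T$, to an entropy solution of the hyperbolic model.
\end{theorem}

The solution $u=u^\e$ is continuous in time with values in $L^2$. By uniqueness it is symmetric if $u_0$ is. We write $V=V[u(t)]$. For Lipschitz $g(t,x)$,
\begin{equation}\label{weak}
\int(u(t)-u_0)g(t)=\int_0^t\!\!\int\Big((u-u_0)g_t+(f(u)V-\e\nabla u)\cdot\nabla g\Big).
\end{equation}

\begin{lemma}\label{entropy}
For $t\le1$ and $\e\le\frac12$ we have
\begin{equation}\label{crude}
\|V[u(t)]-V[u_0]\|_\infty\le C\big(t|\log\e|+\e^{1/4}\big).
\end{equation}
For every Lipschitz $\phi(x)\ge0$,
\begin{equation}\label{ent}
\frac d{dt}\int f(u)\phi\ge\frac13\int u\dv(\phi V)-C\int f(u)\big(\phi+|V\cdot\nabla\phi|\big)-\e\int|\nabla u||\nabla\phi|.
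\end{equation}
\end{lemma}

\begin{proof}
Cut off $\nabla_xG(x,\cdot)$ smoothly at distance $\e^{1/4}$ from $x$. The singular part has $L^1$ norm $O(\e^{1/4})$. The gradient of the regular part is $O(|\log\e|)$ in $L^1$ and $O(\e^{-1/4})$ in $L^2$. Hence \eqref{weak} and \eqref{visc} give \eqref{crude}.

For \eqref{ent}, test the equation with $f'(u)\phi$. Since $f''=-2$ and $2\int_0^uf=\frac13(u-f(u)f'(u))$, the transport term equals
\[
\frac13\int\big(u-f(u)f'(u)\big)\dv(\phi V)+\int f(u)f'(u)\,V\cdot\nabla\phi.
\]
The viscous term equals $2\e\int|\nabla u|^2\phi-\e\int f'(u)\nabla u\cdot\nabla\phi$.
\end{proof}

\section{The equation with a frozen field}\label{Frozen}

\begin{definition}
A time independent field \emph{preserves} a set if its forward flow maps the set into itself.
\end{definition}

Let $\emptyset\ne K\subset O\Subset\Omega$ and let $u$ solve \eqref{KS}. We measure the failure of the inequalities $\chi_K\le u\le\chi_O$ by
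\[
b=u\chi_{O^c}+(1-u)\chi_K,\qquad Y(t)=\int\Big(u\dist(x,O)+(1-u)\dist(x,K^c)\Big)dx.
\]
Volumes weighted by the distance are familiar from curvature flows, see \cite{LS}.

\begin{lemma}\label{trap}
Let $\e\le\frac12$ and $0\le t'\le t\le T_0$. Suppose that at each time in $[t',t]$ both $K$ and $O$ are preserved by a field $\hat V=V[\hat u]$ with $0\le\hat u\le1$. Then
\[
Y(t)\le\e^{-\Lambda(t-t')}\Big(Y(t')+C\sqrt\e+\int_{t'}^t\|V-\hat V\|_\infty\|b\|_1\Big).
\]
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,O)$ be differentiable at $x$, and let $\bar x\in\overline O$ be a nearest point. The trajectory of $\hat V$ from $\bar x$ stays in $\overline O$. Therefore
\[
\hat V(x)\cdot\nabla d(x)\le|\hat V(x)-\hat V(\bar x)|\le\Lambda|\log\e|\,(d(x)+\e).
\]
The same holds for $-\hat V$ and $\dist(\cdot,K^c)$, because $-\hat V$ preserves $K^c$. Since $f(u)\le\min(u,1-u)$, formula \eqref{weak} gives
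\[
Y'\le\Lambda|\log\e|(Y+C\e)+\|V-\hat V\|_\infty\|b\|_1+C\e\|\nabla u\|_2.
\]
We conclude by \eqref{visc} and Gr\"onwall's lemma.
\end{proof}

\begin{lemma}\label{layer}
Suppose that $\partial K\cup\partial O$ is covered by $L$ rotated graphs of $1$-Lipschitz functions. Then
\[
\|b\|_1\le CL\,Y^{1/2},\qquad\sup_x\int\frac{b(y)}{|x-y|}\,dy\le CL\,Y^{3/10}.
\]
\end{lemma}

\begin{proof}
We may suppose $Y\le1$. For $s\le1$, the $s$-neighbourhood of these curves in $\Omega$ has area at most $CLs$. The integral of $|x-y|^{-1}$ over it is at most $CLs\log(2/s)\le CLs^{3/4}$. Outside it, $b$ has mass at most $Y/s$, and so contributes at most $C(Y/s)^{1/2}$ to the second integral. Take $s=Y^{1/2}$ for the first bound and $s=Y^{2/5}$ for the second.
\end{proof}

\section{The initial datum}\label{Datum}

\subsection{Two model rings}

Let $A_0=\{R_0/2<|x|<R_0\}$. The function $\G\chi_{A_0}$ is radial and positive. It is strictly subharmonic off $\overline{A_0}$, and its radial derivative vanishes at $|x|=0$ and $|x|=1$. Hence its gradient points strictly into $A_0$ on $\partial A_0$. We fix $R_0$ so small that $S_*:=\G\chi_{A_0}(0)<\frac12$.

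To a bounded set $A$ we associate the field
\[
V_A(x)=\tfrac12S_*x+\nabla\Gamma*\chi_A(x).
\]
For the round ring $F=\{\frac12<|x|<1\}$ we have $V_F=\frac12S_*x$ on the inner circle and $V_F=(\frac12S_*-\frac38)x$ on the outer one. Thus $V_F$ points strictly into $F$. The same is true of $V_A$ and
\[
A=\{\tfrac12+\delta\cos N\vartheta<|x|<1\}
\]
for a small $\delta>0$, which we fix.

Since $\int_A(x_1+ix_2)^N\,dx\ne0$, the potential $\Gamma*\chi_A$ is not constant on the unit circle. So there is a point $x_*$ of that circle where $V_A$ is not radial. We choose an orthonormal frame such that
\begin{equation}\label{frame}
V_A(x_*)=ve_1,\quad v>0,\qquad e_1\cdot x_*<0<e_2\cdot x_*.
\end{equation}
Near $x_*$ we use the coordinates $\xi_i=(x-x_*)\cdot e_i$, and components and partial derivatives refer to this frame. We also set
\[
M=28N,\qquad\eta=\frac1{300M}.
\]

\begin{lemma}\label{ellipse}
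There are an ellipse $P_1$ and a convex open set $D_1$, with $P_1\subset D_1\subset B_2$, such that $D_1$ is the region between two Lipschitz graphs over the $\xi_2$ axis and
\[
-\partial_1\partial_2\Gamma*\chi_{P_1}\ge\tfrac12-\tfrac\eta2\quad\hbox{a.e. in }D_1.
\]
Moreover, $\|D^2\Gamma*(g\chi_{P_1})\|_\infty\le C\|g\|_{C^{1/2}(\overline{P_1})}$.
\end{lemma}

\begin{proof}
Let $P_1$ be centred at $0$, with semi-axes $1$ and $a=\eta/4$ and major axis parallel to $e_1-e_2$. By Newton's theorem on ellipses, $-D^2\Gamma*\chi_{P_1}$ is constant in $P_1$. Its eigenvalues are $a/(1+a)$ along the major axis and $1/(1+a)$ along the minor axis. Hence
\[
-\partial_1\partial_2\Gamma*\chi_{P_1}=\frac{1-a}{2(1+a)}\ge\frac12-\frac\eta4\quad\hbox{in }P_1.
\]
Let $(n_1,n_2)$ be the normal to $\partial P_1$. By the jump relations for single layer potentials, $D^2\Gamma*\chi_{P_1}$ is continuous up to $\partial P_1$ from each side, and its mixed entry jumps by $\pm n_1n_2$. This entry is therefore continuous at the highest and the lowest point of $\overline{P_1}$. We take for $D_1$ the interior of the convex hull of $P_1$ and two points placed slightly above the former and slightly below the latter.

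For the last estimate at a point $x$, subtract from $g$ its value at the point of $\overline{P_1}$ nearest to $x$.
\end{proof}

For a small $r>0$ let
\[
P=\{\xi\in rP_1\},\qquad D=\{\xi\in rD_1\},\qquad D'=\{|\xi|<3r\}.
\]
We call $D$, and its rotated and rescaled copies, \emph{lenses}. Near $x_*$ we have $A=\{\xi_1>\beta(\xi_2)\}$ with $\beta$ smooth. Choose Lipschitz functions $\beta^+\le\beta^-$, equal to $\beta$ for $|\xi_2|\ge3r$, such that $D=\{\beta^+<\xi_1<\beta^-\}$. Their Lipschitz constants can be taken independent of $r$.

Replacing $\beta$ by $\beta^\pm$ near $x_*$ and near its rotated copies, we obtain symmetric open sets $A^-\subset A^+$, which differ by $N$ lenses. For small $r$, every field that is close to $V_A$, within a tolerance independent of $r$, enters $A^+$ and $A^-$ transversally.

\subsection{The scales}

Let $R_1$ be small, with $1/R_1$ an integer multiple of $N$. For $k\ge1$ set
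\begin{equation}\label{scales}
\rho_k=R_k^4,\qquad\e_k=R_k^N,\qquad R_{k+1}=R_k^{2N},\qquad q_k=1/R_{k+1}.
\end{equation}
The corrugated rings are
\[
F_k=\begin{cases}\{\frac12<|x|<1+r\cos q_k\vartheta\}&\hbox{for $k$ even},\\[2pt]
\{\frac12+r\cos q_k\vartheta<|x|<1\}&\hbox{for $k$ odd}.\end{cases}
\]
Let $F_k^-\subset F_k\subset F_k^+$ be the round rings obtained by replacing the cosine by its extreme values. We call $\rho_k(F_k^+\setminus F_k^-)$ the $k$-th \emph{fringe}. Define
\[
E^\pm=A_0\cup\bigcup_{k\ge1}\big(R_kA^\pm\cup\rho_kF_k^\pm\big),\qquad
\mathcal C=\{u\hbox{ symmetric}:\ \chi_{E^-}\le u\le\chi_{E^+}\}.
\]

The parameter $r$ is taken small after the choices above, and $R_1$ is taken small after $r$. The constants in terms written $O(r^{1/2})$ or $O(r^2)$ do not depend on $r$. Other constants $C,c>0$ may depend on the fixed parameters, but never on the indices of the rings or on time. We write $V^\lambda(x)=\lambda^{-1}V(\lambda x)$.

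\begin{lemma}\label{field}
For $u\in\mathcal C$ and $V=V[u]$ we have
\begin{equation}\label{near}
V^{R_k}=V_A+O(r^{1/2}),\qquad V^{\rho_k}=V_F+O(r^{1/2})\qquad\hbox{on }\tfrac14\le|x|\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be $R_k$ or $\rho_k$, and let $\lambda'$ be the preceding term of the sequence $R_0,R_1,\rho_1,R_2,\dots$ By Lemma~\ref{taylor}(i), the larger rings contribute
\[
\tfrac12\big(S_*+O(R_1)\big)x+O\big(\lambda^2/(\lambda')^4\big)
\]
to $V^\lambda$. The smaller rings have mass $O(\lambda^8)$ and contribute $O(\lambda^6)$. By \eqref{green}, the ring of scale $\lambda$ contributes its rescaled Newtonian field, up to $O(\lambda)$. Finally, its rescaled density differs from $\chi_A$ or $\chi_F$ on a set of area $O(r)$.
\end{proof}

\subsection{The fixed point}

Fix $u\in\mathcal C$ and $k\ge1$, and let $\hat V=V[u]^{R_k}$. This is a bounded gradient field with bounded divergence, so it is bounded in $C^{4/5}$ in a fixed neighbourhood of $x_*$. In $D'$ its streamlines are graphs over $\xi_1$, with slope $\sigma=\hat V_2/\hat V_1=O(r^{1/2})$. We set $\nu=e_2-\sigma e_1$. Let $\psi(\xi)$ be the height at which the streamline through $\xi$ meets $\{\xi_1=0\}$.

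The flux $\int\hat V_1\,d\xi_2$ between two streamlines has derivative $\int\dv\hat V\,d\xi_2$ with respect to $\xi_1$. So its logarithmic derivative is bounded, and the vertical distance between two streamlines varies only by a factor $1+O(r^{1/2})$. Hence $\psi$ is Lipschitz and
\begin{equation}\label{psi}
\nabla\psi=\big(1+O(r^{1/2})\big)\nu,\qquad\hat V\cdot\nabla\psi=0.
\end{equation}
For the same reason, $\frac d{dt}\psi(\xi(t))=(1+O(r^{1/2}))\,\xi'\cdot\nu$ a.e. along every $C^1$ curve.

We fill the lens of $A^+\setminus A^-$ at $x_*$ with the \emph{stripes}
\begin{equation}\label{stripes}
iR_k-(\tfrac12+\xi_1)R_k<\psi<iR_k,\qquad i\in\mathbb Z.
\end{equation}
The upper side of each stripe is a streamline, and the field enters the stripe through its lower side. Let $A_k[u]$ be the union of $A^-$, these stripes and their rotated copies. Set
\[
E[u]=A_0\cup\bigcup_{k\ge1}\big(R_kA_k[u]\cup\rho_kF_k\big).
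\]

\begin{proposition}\label{fixed}
There is an open set $E$ such that $\chi_E\in\mathcal C$ and $E=E[\chi_E]$.
\end{proposition}

\begin{proof}
The set $\mathcal C$ is convex and weakly compact in $L^2$. If $u_j\rightharpoonup u$ in $\mathcal C$, the fields converge uniformly. By uniqueness of streamlines, so do the functions $\psi$, for each $k$. The sides of the stripes are null sets, so $\chi_{E[u_j]}\to\chi_{E[u]}$ in $L^2$. Schauder's theorem gives a fixed point.
\end{proof}

From now on $A_k$, $\psi_k$ and $\nu_k$ correspond to $u=\chi_E$, and $V_0=V[\chi_E]$.

\begin{lemma}\label{preserve}
Let $n$ be large. Let $\tilde u\in\mathcal C$ be equal to $\chi_E$ on the fringes of index $k<n$. Let $V=V[u]$, where $0\le u\le1$ is symmetric, and suppose that $\|V-V[\tilde u]\|_\infty\le R_n^5$. Then \eqref{near} holds for $k\le n$, and:
\begin{itemize}
\item[(i)] $V$ preserves $A_0$, $\rho_nF_n^\pm$, and $R_kA^\pm$ for $k\le n$;
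\item[(ii)] $V$ preserves $\rho_kF_k$ for $k<n$;
\item[(iii)] for $k\le n$, $V$ preserves $R_kA_k$ if $-R_k^2\le V^{R_k}\cdot\nu_k\le0$ on $\overline D$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{field}. It gives (i) by transversality, since also $V=V[\chi_{A_0}]+O(R_1)$.

For (ii), write $\tilde u=\chi_{\rho_kF_k}+u'$. The first term is $q_k$-symmetric. The second is symmetric and vanishes for $2R_{k+1}<|x|<R_k/4$. By Lemma~\ref{angular} and \eqref{scales}, for $\rho_k/4\le|x|\le2\rho_k$,
\[
|\partial_\vartheta\G\tilde u|\le8\rho_k^2/q_k+2N(8R_k^3)^N\le9\rho_k^2/q_k.
\]
So the angular component of $V^{\rho_k}$ is at most $40/q_k$ in modulus. The corrugated curve has slope at most $rq_k$ in polar coordinates. By \eqref{near}, for small $r$ the radial component dominates, and $V$ enters $\rho_kF_k$ transversally.

For (iii), note that a trajectory can leave a lens only by entering $R_kA^-$. While it is in the lens, $\psi_k$ does not increase and $\psi_k+R_k\xi_1$ does not decrease. Hence \eqref{stripes} persists.
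\end{proof}

\section{The vanishing viscosity limit}\label{Limit}

\begin{theorem}\label{main}
Let $N$ be large enough, let $E$ be given by Proposition~\ref{fixed}, and let $u^\e$ be the solution of \eqref{KS} in the unit disc with $u_0=\chi_E$. Then:
\begin{itemize}
\item[(a)] $\sup_{t\le T_0}\|u^{\e_n}(t)-\chi_E\|_1\to0$ as $n\to\infty$ through odd values;
\item[(b)] for every $t\in(0,T_0]$,
\[
\liminf_{n\to\infty,\ n\ \mathrm{even}}\int_\Omega|x|^2\big(\chi_E-u^{\e_n}(t)\big)\,dx>0.
\]
\end{itemize}
In particular, for no $t\in(0,T_0]$ does $u^\e(t)$ have a weak limit as $\e\to0$.
\end{theorem}

The proof occupies the rest of this section. We take $n$ large and write
\[
\e=\e_n,\qquad u=u^\e,\qquad w=u-\chi_E,\qquad W=V-V_0.
\]
Note that $f(u)=|w|(1-|w|)$.

The letter $\Pi$ denotes quantities of the form $CR_n^{-\alpha}$, where $\alpha$ is an absolute constant. Finitely many exponents $\alpha$ occur, and none depends on $N$. Since $\e=R_n^N$, we can fix $N$ so that every such $\Pi$ is at most $\e^{-1/1000}$ for large $n$.

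\subsection{The active regions}

Let $\mathcal F$ be the $n$-th fringe, and let $\mathcal D_k=R_k(A^+\setminus A^-)$. We call \emph{active} the region $\mathcal F$ and, only when $n$ is even, the regions $\mathcal D_1,\dots,\mathcal D_n$. Let $\mathcal D$ be the union of the active regions. We apply Section~\ref{Frozen} to
\[
K=E\setminus(\mathcal D\cup B_{2R_{n+1}}),\qquad O=K\cup\mathcal D.
\]
Then $Y(0)\le C\e^4$. Lemma~\ref{layer} applies with $L=\Pi$, because each of the rings involved has at most $C/R_n$ stripes or corrugations.

Let $T\le T_0$ be maximal such that $Y\le\e^{0.44}$ on $[0,T]$. On this interval,
\begin{equation}\label{outside}
\|w\|_{L^1(\Omega\setminus\mathcal D)}\le\e^{1/5}.
\end{equation}
Hence Lemma~\ref{preserve} applies to $V(t)$, with $\tilde u=\chi_E+w\chi_{\mathcal D}$.

Let $\mathcal Z$ be an active region, or one lens of an active region. Let $g$ have $W^{1,\infty}$ norm at most $\Pi$ on $[0,T]\times\mathcal Z$. Extend $g$ so that it vanishes on the rest of $\mathcal D$. Then \eqref{weak}, \eqref{visc} and \eqref{outside} give
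\begin{equation}\label{balance}
\int_{\mathcal Z}w(t)g(t)=\int_0^t\!\!\int_{\mathcal Z}\big(wg_t+f(u)V\cdot\nabla g\big)+O(\Pi\e^{1/5}).
\end{equation}

For an active region $\mathcal Z$, let $\lambda_{\mathcal Z}$ be its scale, $\rho_n$ or $R_j$, and set
\[
a_{\mathcal Z}(t)=\int_0^t\!\!\int_{\mathcal Z}f(u),\qquad
s_k(\mathcal Z)=\min\{1,\lambda_{\mathcal Z}^2/R_k^2\}\,a_{\mathcal Z}.
\]
By \eqref{frame} and \eqref{near},
\begin{equation}\label{radial}
\begin{cases}x\cdot V\le-c\lambda_{\mathcal Z}^2\quad\hbox{on every active }\mathcal Z&\hbox{if $n$ is even},\\
x\cdot V\ge c\rho_n^2\quad\hbox{on }\mathcal F&\hbox{if $n$ is odd}.\end{cases}
\end{equation}

\begin{lemma}\label{signal}
Let $k\le n$, $t\le T$, and let $\mathcal Z\ne\mathcal D_k$ be active. On $D'$ we have $V[w\chi_{\mathcal Z}]^{R_k}=H+O(\Pi\e^{1/5})$, where
\[
|H|\le Cs_k(\mathcal Z),\qquad(-1)^nH\cdot\nu_k\ge c_0s_k(\mathcal Z),\qquad c_0>0.
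\]
\end{lemma}

\begin{proof}
By \eqref{balance} we can take
\[
H(x)=R_k^{-1}\int_0^t\!\!\int_{\mathcal Z}f(u)\,\nabla_x\nabla_y\bar G(R_kx,y)V(y)\,dy\,dt.
\]
By Lemma~\ref{taylor}(ii),
\[
H(x)=-x\int_0^t\!\!\int_{\mathcal Z}\frac{f(u)\,y\cdot V(y)}{4\pi\max(R_k|x|,|y|)^2}\,dy\,dt+O\big(R_1s_k(\mathcal Z)\big),
\]
where the last constant does not depend on $R_1$. We conclude by \eqref{radial}, since $x\cdot\nu_k\ge c$ on $D'$ by \eqref{frame}.
\end{proof}

The next result shows that the viscosity sets the $n$-th fringe in motion.

\begin{lemma}\label{fuse}
For $2\e^2\le t\le T_0$ we have $a_{\mathcal F}(t)\ge c\rho_n^2\min\{t,\rho_n\}$.
\end{lemma}

\begin{proof}
Let $\bar u$ be obtained from $\chi_E$ by averaging in $\vartheta$ on $\mathcal F$. Then $\chi_E-\bar u=\dv(gx^\perp)$ with $|g|\le2\pi/q_n=2\pi\e^2$. The Neumann heat semigroup therefore satisfies
\[
\|e^{\e^3\Delta}(\chi_E-\bar u)\|_2\le C\e^{1/2}.
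\]
The energy estimate for the difference gives $\|u(t)-e^{\e t\Delta}\chi_E\|_2^2\le Ct/\e$. Thus $\|u(\e^2)-e^{\e^3\Delta}\bar u\|_2\le C\e^{1/2}$.

On the middle half of the annulus $\mathcal F$ we have $\frac13\le\bar u\le\frac23$. Since $\e^3\ll\rho_n^2$, we get $\frac14\le e^{\e^3\Delta}\bar u\le\frac34$ on the middle quarter. Take $0\le\phi\le1$ supported in $\mathcal F$, equal to $1$ on that quarter, with $|\nabla\phi|\le C/\rho_n$. By \eqref{ent}, for $t\ge\e^2$,
\[
\int f(u(t))\phi\ge c\rho_n^2-C\rho_nt-C\e^{1/2}.
\]
Integrate this over the times at which it is at least $c\rho_n^2/2$.
\end{proof}

\subsection{The case of odd $n$}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a)}]
Let $t_*=\e^{1/8}$ and $\bar Y=\sup_{[0,t_*]}Y$. By Lemma~\ref{preserve}, $V_0$ preserves $K$ and $O$. We use Lemma~\ref{trap} with $\hat V=V_0$, together with Lemma~\ref{layer} and \eqref{crude}. This gives
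\[
\bar Y\le C\e^{1/2}+\Pi t_*^2\bar Y^{1/2}.
\]
Hence $\bar Y\le\Pi\e^{1/2}$, and $T>t_*$.

Now let $t\in[t_*,T]$ and $k\le n$. By Lemma~\ref{layer},
\[
\|V[w\chi_{\Omega\setminus\mathcal F}]\|_\infty\le\Pi Y^{3/10}+CR_{n+1}\le\Pi\e^{0.132}.
\]
By Lemma~\ref{fuse}, and since $|\mathcal F|\le C\rho_n^2$,
\[
\e^{0.125}/\Pi\le s_k(\mathcal F)\le CR_k^{14}.
\]
Since $V_0^{R_k}\cdot\nu_k=0$, Lemma~\ref{signal} gives $-R_k^2\le V^{R_k}\cdot\nu_k\le0$ on $\overline D$. By Lemma~\ref{preserve}, the field $V(t)$ itself preserves $K$ and $O$.

Lemma~\ref{trap} with $\hat V=V$ now gives $Y\le\Pi\e^{0.45}<\e^{0.44}$ on $[t_*,T]$. Therefore $T=T_0$. By \eqref{outside}, $\|w(t)\|_1\le\e^{1/5}+C\rho_n^2$ on $[0,T_0]$.
\end{proof}

\subsection{The case of even $n$}

Here $V(t)$ preserves $K$ and $O$ for $t\le T$, by parts (i) and (ii) of Lemma~\ref{preserve}. Lemma~\ref{trap} gives $Y\le C\e^{0.45}$, and so $T=T_0$. For $k\le n$ define the nondecreasing functions
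\[
Z_k(t)=(\tfrac12-\eta)\,v\int_0^t\!\!\int_Df\big(u(\tau,R_kx)\big)\,dx\,d\tau+c_0|P|\sum_{\mathcal Z\ne\mathcal D_k}s_k(\mathcal Z)
\]
and $I(t)=\sum_{\mathcal Z}\lambda_{\mathcal Z}^2a_{\mathcal Z}(t)$, the sums being over active regions. Comparing term by term,
\begin{equation}\label{compare}
cI\le Z_k\le CR_k^{-4}I.
\end{equation}
Set
\[
\omega_k=\Big(\frac v{6R_k}\Big)^{1/2},\qquad t_k=\frac{2M|\log R_k|}{\omega_k},\qquad z_k=\max\{R_k^M,R_n^{19}\}.
\]

\begin{proposition}\label{amplify}
There is $k_0$, independent of $n$, such that for $k_0\le k\le n$,
\[
Z_k(1/\omega_k)\ge z_k\quad\hbox{implies}\quad Z_k(t_k)>R_k^9.
\]
\end{proposition}

We shall see that $Z_k$ grows at a rate close to $\omega_k$ as long as the flux does not concentrate. We shall also see that the $L^2$ norm of the averaged flux grows at most at nearly the same rate. Concentration is therefore too slow to stop the growth.

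\begin{proof}
Suppose that $Z_k(t_k)\le R_k^9$. We work on $[0,t_k]$ and write $h=R_k$. We drop the index from $Z,\omega,z,\psi,\nu$. We rescale by $R_k$, keeping the names $u,w,V,W,E$; then \eqref{balance} keeps its form, and so does \eqref{ent} apart from its viscous term. By $\err$ we denote errors bounded by $\Pi\e^{1/20}$. Thus $|\err|\le R_n^{50}\le hz^2$.

\medskip\noindent\emph{Step 1: the field in the lens.}
We split $W$ on $D'$ according to its source.
\begin{itemize}
\item By \eqref{outside}, $\Omega\setminus\mathcal D$ contributes $\err$.
\item The active regions other than $\mathcal D_k$ are covered by Lemma~\ref{signal}.
\item By \eqref{balance}, the other $N-1$ lenses of $\mathcal D_k$ contribute at most $C\int_0^t\!\int_Df(u)+\err$, with $C$ independent of $r$.
\item By \eqref{green}, $D$ contributes $\nabla\Gamma*(w\chi_D)+O(h\|w\|_{L^1(D)})$.
\end{itemize}
Therefore
\begin{equation}\label{split}
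|W-\nabla\Gamma*(w\chi_D)|\le C\big(Z+h\|w\|_{L^1(D)}\big)+\err\quad\hbox{on }D'.
\end{equation}

Let $\Phi=-\dv\Gamma*(\nu\chi_P)$. The function $\sigma(r\,\cdot)$ is $O(r^{1/2})$ in $C^{1/2}(\overline{P_1})$. So Lemma~\ref{ellipse} and \eqref{near} show that $\Phi$ is Lipschitz and that
\[
V\cdot\nabla\Phi\ge(\tfrac12-\tfrac\eta2)v-O(r^{1/2})\quad\hbox{in }D.
\]
By \eqref{balance},
\[
\int_P\nu\cdot\nabla\Gamma*(w\chi_D)=\int_Dw\Phi=\int_0^t\!\!\int_Df(u)V\cdot\nabla\Phi+\err.
\]
We add the other contributions. Those of the other lenses of $\mathcal D_k$ are absorbed because $|P|=O(r^2)$. We obtain
\begin{equation}\label{positive}
\int_PW\cdot\nu\ge Z-Ch\|w\|_{L^1(D)}-\err.
\end{equation}

We can also estimate the contribution of $D$ by cutting off its kernel at distance $h^3$, and applying \eqref{balance} to the regular part. With \eqref{green}, this gives
\begin{equation}\label{small}
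\|W\|_{L^\infty(D)}\le C(h^3+h^{-6}Z)+\err\le h^2.
\end{equation}

\medskip\noindent\emph{Step 2: only the upper sides of the stripes move.}
Let $d=\dist(\psi,h\mathbb Z)$ and $\mathcal U=D\cap\{d<h/8\}$. On $\{(i-1)h<\psi<ih\}$ define
\[
g_0=ih-(\tfrac12+\xi_1)h-\psi,\qquad g=(d-2h^2t)^+g_0.
\]
The function $g$ is Lipschitz on $D$, and $wg=|w||g|$ by \eqref{stripes}. By \eqref{psi} and \eqref{small}, $|V\cdot\nabla d|\le2h^2$ and $V\cdot\nabla g_0\le0$. Since $f(u)\le|w|$, it follows that $wg_t+f(u)V\cdot\nabla g\le0$. Then \eqref{balance} gives $\int_D|w||g|\le\Pi\e^{1/5}$.

Off $\mathcal U$ we have $|g|\ge h|g_0|/10$, and the set $\{|g_0|<s\}$ has area at most $Cs/h$. Taking $s=\e^{1/10}$, we get
\begin{equation}\label{confined}
\|w\|_{L^1(D'\setminus\mathcal U)}\le\Pi\e^{1/10}.
\end{equation}

\medskip\noindent\emph{Step 3: the upper bound.}
Let $\varphi=f(u)\chi_{\mathcal U}$. Define $X\ge z$ and $Q$ by
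\[
\tfrac32hX(t)^2=\tfrac32hz^2+\int_0^t\!\!\int\varphi\,|W\cdot\nabla\psi|,\qquad Q(t)=\int_0^tX.
\]
Use \eqref{balance} with a function equal to $\psi-ih$ on $\{|\psi-ih|<h/8\}$ for each $i$. With \eqref{confined}, this gives
\begin{equation}\label{moment}
\int_{\mathcal U}|w|\,d\le\tfrac32hX^2.
\end{equation}
The set $\{d<s\}$ has area at most $Cs/h$, so also $\|w\|_{L^1(D')}\le CX$.

For $a:\mathbb R\to[0,1]$ and $s>0$ we have $a(1-a)\le a|y|/s+\frac14(1-|y|/s)_+^2$. Integrating and optimizing in $s$,
\[
\Big(\int a(1-a)\,dy\Big)^2\le\frac23\int a\,|y|\,dy.
\]
Let $\bar\varphi$ be obtained by averaging $\varphi$ on each vertical segment $\{\xi_1=\mathrm{const},\ |\psi-ih|<h/2\}$. By the last inequality, \eqref{psi} and \eqref{moment}, we have $\|\bar\varphi\|_2\le(1+O(r^{1/2}))X$.

Let $\theta$ be a standard radial mollifier supported in $B_\ell$, with $\ell=h^{3/4}$. Since $|\theta*(\varphi-\bar\varphi)|\le Ch\ell^{-3}\chi_{B_{2\ell}}*\bar\varphi$, for large $k$ we get
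\begin{equation}\label{L2}
\|\theta*\varphi\|_2\le\big(1+O(r^{1/2})\big)X.
\end{equation}

By Newton's theorem, the kernel $\nabla\Gamma-\theta*\theta*\nabla\Gamma$ is supported in $B_{2\ell}$ and bounded by $|x|^{-1}$. We split $\nabla\Gamma$ accordingly in \eqref{split}, and apply \eqref{balance} to the smooth part. Using \eqref{confined}, we find $W=W_1+W_2+\theta*W_3$ on $D'$, where
\[
|W_1|\le C(Z+hX),\qquad|W_2(x)|\le\int_{\mathcal U\cap\{|x-y|<2\ell\}}\frac{|w(y)|}{|x-y|}\,dy,
\]
\[
W_3=-\nabla\dv\Gamma*\theta*\int_0^t\varphi V.
\]
The operator $-\nabla\dv\Gamma*$ is an orthogonal projection in $L^2(\mathbb R^2)^2$. Its off-diagonal entry has symbol $p_1p_2/|p|^2$, and hence norm $\frac12$. Since $V=ve_1+O(r^{1/2})$ in $D$, \eqref{L2} gives
\[
\|W_3\|_2\le2vQ,\qquad\|W_3\cdot e_2\|_2\le\big(\tfrac v2+O(r^{1/2})\big)Q.
\]
In particular, for measurable $B\subset D'$,
\begin{equation}\label{WL1}
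\int_B|W|\le C\big(\ell X+|B|^{1/2}(Q+Z)\big).
\end{equation}

Next we bound $\int\varphi|W_2|$ by the symmetric double integral in which $\varphi$ is replaced by $|w|\chi_{\mathcal U}$. At the cost of a factor $2$ we restrict it to $d(y)\le d(x)$. A disc of radius $2\ell$ meets $O(\ell/h)$ stripes. Therefore
\[
\int\varphi|W_2|\le C\frac\ell h\int_{\mathcal U}|w|\,d\log\frac1d\le Ch^{-1/4}|\log h|\;hX^2.
\]
In the last step we separated the set where $d<hz^2$, and used \eqref{moment} and $z\ge h^M$.

Finally, $\nabla\psi=e_2+O(r^{1/2})$, so \eqref{L2} gives
\[
\int\varphi\,|(\theta*W_3)\cdot\nabla\psi|\le\big(\tfrac v2+O(r^{1/2})\big)XQ.
\]
Now $3hXX'=\int\varphi|W\cdot\nabla\psi|$ and $\omega^2=v/(6h)$. For small $r$ and large $k$ we conclude that
\begin{equation}\label{upper}
X'\le(1+\eta)\omega^2Q+h^{-1/3}X+C\omega^2Z.
\end{equation}

\medskip\noindent\emph{Step 4: the lower bound.}
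Write the streamline $\{\psi=ih\}$ as $\xi_2=\gamma_i(\xi_1)$, and let $\kappa_i=(\gamma_{i+1}-\gamma_i)/h$. Then $\kappa_i=1+O(r^{1/2})$. Also $|\kappa_i'|\le Ch^{-1/5}$, because $\sigma$ is bounded in $C^{4/5}$.

Let $0\le\zeta\le1$ be supported in $P$ and equal to $1$ at distance greater than $h^{1/5}$ from $\partial P$, with $|\nabla\zeta|\le Ch^{-1/5}$. Let $0\le\zeta_0\le1$ be smooth, supported in $(-\frac14,\frac14)$ and equal to $1$ on $[-\frac18,\frac18]$. We use \eqref{ent} with
\[
\phi=\zeta\sum_i\kappa_i(\xi_1)\,\zeta_0\Big(\frac{\psi-ih}h\Big).
\]
We have $|\nabla\phi|\le Ch^{-1/5}$ on $\mathcal U$, and $|\nabla\phi|\le C/h$ everywhere. By \eqref{confined}, replacing $u$ by $\chi_E$ in the main term of \eqref{ent} costs at most $Ch^{-1/5}X$, and the next term has the same bound. Hence
\begin{equation}\label{prod}
\big(1+O(r^{1/2})\big)\int_Df(u(t))\ge\frac13\int_0^t\!\!\int_E\dv(\phi V)-Ch^{-1/5}Q-\err.
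\end{equation}

The support of $\phi$ meets $\partial E$ only on the upper sides of the stripes, and $V\cdot\nu=W\cdot\nu$. By the divergence theorem,
\[
h\int_E\dv(\phi V)=\sum_i\int(\gamma_{i+1}-\gamma_i)\,(\zeta W\cdot\nu)(\xi_1,\gamma_i)\,d\xi_1.
\]
The right side is a Riemann sum in $\xi_2$ for $\int\zeta W\cdot\nu$. The function $\zeta\nu$ varies by $O(h^{4/5})$ between consecutive curves. So the error is at most
\[
Ch\|\nabla W\|_{L^1(D)}+Ch^{4/5}\|W\|_{L^1(D)}.
\]
In the rescaled variables, $\Delta W-h^2W=-\nabla w$. We use the interior $L^p$ estimate with $p>1$ such that $M(1-1/p)\le\frac15$. Since $X\ge h^M$,
\[
\|\nabla W\|_{L^1(D)}\le C\big(X^{1/p}+\|W\|_{L^1(D')}\big)\le C\big(h^{-1/5}X+\|W\|_{L^1(D')}\big).
\]
We now apply \eqref{WL1} to $D'$ and to $P\cap\{\zeta<1\}$, and then \eqref{positive}. This yields
\[
h\int_E\dv(\phi V)\ge Z-Ch^{3/4}X-Ch^{1/10}(Q+Z).
\]
Insert this in \eqref{prod}. Recall that $t\le Ch^{1/2}|\log h|$ and $Z'\ge(\frac12-\eta)v\int_Df(u)$, and that $Z\ge z$ for $t\ge1/\omega$. We obtain
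\begin{equation}\label{lower}
Z'\ge(1-3\eta)\omega^2\int_0^tZ-\omega h^{1/12}(Q+Z)\quad\hbox{on }[1/\omega,t_k].
\end{equation}

\medskip\noindent\emph{Step 5: comparison of the two rates.}
Let $U=Z+\omega\int_0^tZ$ and $\widehat U=Q+X/\omega$. By \eqref{upper} and \eqref{lower},
\begin{align*}
\widehat U'&\le(1+\eta)\omega\widehat U+C\omega U&&\hbox{on }[0,t_k],\\
U'&\ge(1-3\eta)\omega U-\omega h^{1/12}(\widehat U+U)&&\hbox{on }[1/\omega,t_k].
\end{align*}
The function $U$ is nondecreasing, and $\widehat U(0)\le z\le U(1/\omega)$. So the first inequality shows that the ratio $\kappa=\widehat U/U$ is at most $C$ at time $1/\omega$.

From then on, as long as $\kappa\le h^{-1/24}$, we have
\[
U'\ge(1-4\eta)\omega U,\qquad\kappa'\le\omega(5\eta\kappa+C).
\]
Hence $\kappa\le Ce^{5\eta\omega t_k}=Ch^{-1/30}$. For large $k$, these inequalities therefore hold up to $t_k$. Consequently
\[
U(t_k)\ge h^Me^{(1-4\eta)(2M|\log h|-1)}\ge1.
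\]
This contradicts $U(t_k)\le(1+2M|\log h|)h^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
By Lemma~\ref{fuse},
\[
Z_n(1/\omega_n)\ge c\rho_n^5R_n^{-2}=cR_n^{18}\ge z_n.
\]
So Proposition~\ref{amplify} gives $Z_n(t_n)>R_n^9$.

Suppose that $Z_k(t_k)>R_k^9$ for some $k_0<k\le n$. Enlarging $k_0$ if necessary, we have $t_k\le1/\omega_{k-1}$, and \eqref{compare} gives
\[
Z_{k-1}(1/\omega_{k-1})\ge cI(t_k)\ge cR_k^{13}\ge R_k^{14}=z_{k-1}.
\]
Hence $Z_{k-1}(t_{k-1})>R_{k-1}^9$. By induction, $I(t_k)\ge cR_k^{13}$ for all $k_0\le k\le n$.

Given $t\in(0,T_0]$, fix $k\ge k_0$ such that $t_k\le t$. By \eqref{outside}, \eqref{balance} and \eqref{radial}, for all large even $n$,
\[
\int_\Omega|x|^2\big(\chi_E-u(t)\big)\ge cI(t)-\Pi\e^{1/5}\ge cR_k^{13}-\Pi\e^{1/5}.
\]
The last term tends to zero as $n\to\infty$.
\end{proof}

\section{Some consequences}\label{Cons}

\begin{corollary}
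For the datum $\chi_E$, the family $u^\e$ has a continuum of distinct limit points in $L^1((0,T)\times\Omega)$ as $\e\to0$, for every $T>0$.
\end{corollary}

\begin{proof}
We may suppose $T\le T_0$. The function $\e\mapsto\int_0^T\!\int_\Omega|x|^2(\chi_E-u^\e)$ is continuous for $\e>0$, by the usual $L^2$ estimate for the difference of two solutions. By Theorem~\ref{main} and Fatou's lemma, it tends to zero along the odd terms of $(\e_n)$ and has a positive lower limit along the even terms. Each intermediate value is therefore attained along a sequence $\e\to0$. Now apply Theorem~\ref{PDthm}.
\end{proof}

\begin{corollary}
For every $d\ge3$, convergence of the full family fails in the cylinder $\Omega\times(0,1)^{d-2}$, with Neumann or periodic conditions in the additional variables.
\end{corollary}

\begin{proof}
By uniqueness, the solution with datum $\chi_{E\times(0,1)^{d-2}}$ does not depend on the additional variables.
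\end{proof}

\begin{remark}
The construction uses a rotational symmetry of high order, and $E$ has infinite perimeter. We do not know whether convergence can fail on the flat torus, or for data of bounded variation. $\blacksquare$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} F. Ben Belgacem and P.-E. Jabin, \emph{Compactness for nonlinear continuity equations}, J. Funct. Anal. 264 (2013), 139--168.

\bibitem{BDS} M. Burger, Y. Dolak-Struss and C. Schmeiser, \emph{Asymptotic analysis of an advection-dominated chemotaxis model in multiple spatial dimensions}, Commun. Math. Sci. 6 (2008), 1--28.

\bibitem{CY} Y. Cen and Z. Yin, \emph{Inviscid limit for the hyperbolic Keller--Segel equations in $B^1_{\infty,1}$}, arXiv:2610.41670.

\bibitem{C} A. Chodron de Courcel, \emph{Well-posedness of multidimensional nonlocal conservation laws with nonlinear mobility and bounded force}, arXiv:2512.13535.

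\bibitem{CCS} M. Colombo, G. Crippa and M. Sorella, \emph{Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE 9 (2023).

\bibitem{DS} Y. Dolak and C. Schmeiser, \emph{The Keller--Segel model with logistic sensitivity function and small diffusivity}, SIAM J. Appl. Math. 66 (2005), 286--308.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, \emph{Symmetries and critical phenomena in fluids}, Comm. Pure Appl. Math. 73 (2020), 257--316.

\bibitem{GL} G. Giacomin and J. L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}, J. Stat. Phys. 87 (1997), 37--61.

\bibitem{HP} T. Hillen and K. Painter, \emph{Global existence for a parabolic chemotaxis model with prevention of overcrowding}, Adv. in Appl. Math. 26 (2001), 280--301.

\bibitem{HT} L. Huysmans and E. S. Titi, \emph{Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation}, J. Math. Pures Appl. (2025).

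\bibitem{LS} S. Luckhaus and T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.

\bibitem{MT} J. M. Maz\'on and J. Toledo, \emph{Cahn-Hilliard equations on random walk spaces}, arXiv preprint, July 2022.

\bibitem{PD} B. Perthame and A.-L. Dalibard, \emph{Existence of solutions of the hyperbolic Keller-Segel model}, Trans. Amer. Math. Soc. 361 (2009), 2319--2335.

\bibitem{V} M. Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I}, arXiv:1805.09426.

\bibitem{Z} M. Zhang, \emph{Three asymptotic regimes for a Keller--Segel system with volume-filling effect}, arXiv:2609.04599.

\end{thebibliography}

\end{document}
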